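\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\class}[1]{\textup{#1}}
\newcommand{\QRG}{\class{QRG}(1)}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\syn}{syn}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ramp}{ramp}

\begin{document}

\title{Relativized hardness of one-turn\\ quantum refereed games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The class $\QRG$ describes what an efficient referee can decide after
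receiving one quantum state from each of two competing players. Its classical
analogue lies in $\class{ZPP}^{\class{NP}}$, but no upper bound better than
$\class{PSPACE}$ is known for $\QRG$ itself. We construct a classical oracle
relative to which
\[
 \class{P}=\class{QMA}=\class{QMA}(2)=\class{QIP}\;\neq\;\QRG=\class{PSPACE}.
\]
The restricted classes $\class{CQRG}(1)$ and $\class{MQRG}(1)$ of Ghosh and
Watrous also equal $\class{P}$ relative to this oracle. Hence no relativizing
argument reduces general one-turn games to these restricted games, or places
$\QRG$ at any level of the $\class{QMA}$ hierarchy. Nor can such an argument
show that $\class{P}=\class{QMA}$ collapses the quantum polynomial hierarchy
to $\class{P}$. The referee in the construction performs an explicit
measurement and then makes a single classical query.
\end{abstract}

\section{Introduction}

Competition between provers is a basic resource in complexity theory. In its
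simplest form, two players, Alice and Bob, each send one message to a
polynomial-time referee, Alice arguing that the input should be accepted and
Bob that it should be rejected. The resulting complexity class is called
$\class{RG}(1)$ when the messages and the referee are classical, and $\QRG$
when they are quantum.

Classically, this kind of competition adds little to ordinary proofs.
Alth\"ofer \cite{Alt94} and Lipton and Young \cite{LY94} showed that the
players have near-optimal strategies with short descriptions, and Cai
\cite{Cai07} showed that the winner can be found with the help of an
$\class{NP}$ oracle:
$\class{RG}(1)=\class{S}_2^p\subseteq\class{ZPP}^{\class{NP}}$. These facts
relativize. In particular, $\class{P}=\class{NP}$ implies
$\class{P}=\class{RG}(1)$ relative to every oracle.

Much less is known in the quantum case. Jain and Watrous \cite{JW09} proved
$\QRG\subseteq\class{PSPACE}$. The class was later identified with the second
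level of the quantum polynomial hierarchy of Gharibian et al.\ \cite{GSS+18},
and with the whole of the entangled hierarchy of Grewal and Yirka \cite{GY24}.
Ghosh and Watrous \cite{GW20} conjectured that the $\class{PSPACE}$ bound can
be improved, and improved it for two restricted classes. They showed that
$\class{CQRG}(1)$, in which Alice's message is classical, lies in
$\exists\cdot\class{PP}$, and that $\class{MQRG}(1)$, in which her message is
measured before Bob's is examined, lies in $\class{P}\cdot\class{PP}$. Both
proofs replace Alice's strategy by a short list of strings and then estimate
an eigenvalue. It is natural to hope that a refinement of this method handles
all games, and yields a quantum version of Cai's theorem such as
$\QRG\subseteq\class{BQP}^{\class{QMA}}$.

We show that every statement of this kind fails relative to a classical
oracle. There is an oracle relative to which
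\begin{equation}
 \class{P}=\class{QMA}(2)=\class{QIP}=\class{MQRG}(1)
 \;\neq\;\QRG=\class{PSPACE}.
\end{equation}
The equalities hold for promise problems, so the hierarchy
$\class{QMA}\cup\class{QMA}^{\class{QMA}}\cup\cdots$ collapses to $\class{P}$
as well, and the inequality is witnessed by a unary language. In this world
the bound of Jain and Watrous is exact, and the restrictions of Ghosh and
Watrous remove all of the power of the model. Moreover, the definitions of the
polynomial hierarchy by quantifiers and by oracles, which agree classically,
have quantum analogues that disagree. We do not settle the question, raised in
\cite{GW20}, of whether $\QRG$ lies in the counting hierarchy; we return to it
in the conclusion.

Several oracles that make quantum proofs easy are already known. Kretschmer
\cite{Kre21} used concentration of measure to obtain $\class{BQP}=\class{QMA}$
together with quantum pseudorandomness, relative to a quantum oracle.
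Aaronson, Ingram, and Kretschmer \cite{AIK22} applied random restrictions to
the $\class{QMA}$ hierarchy, and we use their way of turning a constant-depth
lower bound into a collapse. Closest to this paper is the work of Wang
\cite{Wan26}, who gave classical oracles with
$\class{P}=\class{QMA}\neq\class{PP}$ and with
$\class{P}=\class{QCMA}\neq\class{QMA}$; see also Cakan \cite{Cak26}. From
\cite{Wan26} we take the ideas of planting nested sparse sets in a random
string and of analyzing them through fractional certificates. None of these
results concerns competing provers.

Our referee uses decoding in superposition, as in
\cite{Reg09,YZ22,JSW+25,BHV26}, to turn the two messages into one position of
the oracle. Each player can force this position into a sparse set determined
by a secret Gaussian vector, whatever the opponent does. We plant a long
sequence of such sets, later ones overwriting earlier ones in the manner of
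Beigel's ODD-MAX-BIT function \cite{Bei94}, so that the last sets decide the
game. The main step is to show that a single prover gains almost nothing from
the last sets, because earlier ones would serve equally well. This is easy on
average. To survive a union bound over all verifiers, however, it must hold
with exponentially small failure probability, and we obtain this from the
Gaussian Poincar\'e inequality. Nesting the construction then removes the
levels of the hierarchy one at a time.

\section{Preliminaries}

This section has three parts. The first fixes conventions for relativized
classes, the second introduces the circuits against which we prove a lower
bound, and the third states the probabilistic inequalities we need.

\subsection*{Relativized complexity classes}

All classes are classes of promise problems. An oracle is a set $O$ of binary
strings, which quantum circuits may query in superposition. The space bound of
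a machine applies to its query tape.

A \emph{referee} is a polynomial-time generated family of quantum circuits,
each having two input registers and one output bit. Its \emph{value} on a
given input is the maximum over Alice's states $\rho$ of the minimum over
Bob's states $\sigma$ of the probability that it outputs 1 on
$\rho\otimes\sigma$. A problem is in $\QRG$ if some referee has value at least
$2/3$ on yes-instances and at most $1/3$ on no-instances. The containment
$\QRG\subseteq\class{PSPACE}$ relativizes, as the algorithm of \cite{JW09}
needs only the entries of the referee's measurement operator.

By a \emph{proof system} we mean a single quantum verifier with oracle gates,
which either interacts with one prover or receives two unentangled states. Its
\emph{value} is the supremum of its acceptance probability. This covers
$\class{QMA}$, $\class{QMA}(2)$, and $\class{QIP}$.

The words \emph{polynomial} and \emph{negligible} refer to a parameter $n$.
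Our estimates are asserted for all sufficiently large $n$, where the threshold
depends only on the constants and polynomial bounds in the hypotheses. We
write $s_+=\max\{s,0\}$ and $\ramp(s)=\min\{s_+,1\}$.

\subsection*{Gates and circuits}

For strings $x,y\in\{0,1\}^I$, let $\{x\neq y\}$ be the set of positions at
which they differ. For a vector $q\in[0,\infty)^I$ and $S\subseteq I$, let
$q(S)=\sum_{z\in S}q_z$.

\begin{definition}
A \emph{gate of cost $L$} is a partial Boolean function on $\{0,1\}^I$ with
the following property. For each 1-input $y$ there is a vector
$q^y\in[0,\infty)^I$ such that $q^y(I)\leq L$ and $q^y(\{x\neq y\})\geq1$ for
every 0-input $x$.
\end{definition}

The vector $q^y$ is known as a fractional certificate. Fixing some inputs of a
gate does not increase its cost. Substituting decision trees of depth
$\Delta\geq1$ for its inputs multiplies the cost by at most $\Delta$, since
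the weight of an input may be given to each variable on the path taken by the
corresponding tree. The next lemma is all that we use about proof systems.

\begin{lemma}\label{lem:bbbv}
For a proof system making $T$ queries, the partial function of the oracle that
is 1 when the value is at least $2/3$, and 0 when it is at most $1/3$, is a
gate of cost $64T^2$.
\end{lemma}

\begin{proof}
Given a 1-input $y$, fix a strategy that is accepted with probability at least
$3/5$. Let $q_z$ be the total query magnitude of position $z$ in the resulting
computation, so that $q(I)\leq T$. By the hybrid argument \cite{BBBV97},
replacing $y$ by $x$ changes the acceptance probability of this strategy by at
most $2\sqrt{Tq(\{x\neq y\})}$. The change exceeds $1/4$ if $x$ is a 0-input,
so we may take $q^y=64Tq$.
\end{proof}

A \emph{circuit of depth $d$ and complexity $L$} has at most $2^L$ gates of
cost $L$, arranged in $d$ layers. A gate reads input bits and gates of lower
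layers. The output is computed by a decision tree of depth at most $L$ that
reads input bits and gates. An \emph{evaluation} of the circuit on an input
assigns a bit to every gate, in such a way that each gate whose inputs lie in
its domain receives the correct value.

\subsection*{Three probabilistic inequalities}

The Gaussian Poincar\'e inequality states that
$\operatorname{Var}G(w)\leq\E\norm{\nabla G(w)}^2$ when $w$ is a standard
Gaussian vector and $G$ is Lipschitz \cite{BLM13}. We also need the following
consequence of Theorem~1.1 of \cite{Tro12}.

\begin{theorem}[Tropp]\label{thm:tropp}
Let $X$ be a sum of independent positive semidefinite $N\times N$ random
matrices, each of norm at most $R$. If $\norm{\E X}\leq1/50$, then
$\Pr(\norm{X}\geq1/8)\leq N2^{-1/(8R)}$.
\end{theorem}

The last inequality is a version of H\aa stad's switching lemma \cite{Has86},
due in essence to Kelley \cite{Kel21}. A proof of this form appears in the
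appendix.

\begin{lemma}\label{lem:switch}
Let $x^\circ$ be a string of independent bits, each taking both values with
probability at least $1/64$. Let $S$ be a random set of positions, independent
of $x^\circ$, such that $\Pr(Y\subseteq S)\leq p^{\abs{Y}}$ whenever
$\abs{Y}\leq\Delta+W$. Suppose $Wp\leq2^{-10}$. If the variables outside $S$
of a fixed DNF of width $W$ are set according to $x^\circ$, then the resulting
function has a decision tree of depth $\Delta$, except with probability
$2^{-\Delta}$.
\end{lemma}

\section{A refereed game with one query}

In this section we describe the referee, together with two distributions on
the table that it queries. Everything is determined by a large integer $h$,
from which we define
\begin{equation}
 n=h2^h,\quad k=100n,\quad K=2hk,\quad
 \ell=2^{\lceil\sqrt n\rceil},\quad \theta=2^{-n/3},\quad \Gamma=512h.
\end{equation}

Let $\F$ be the field with $2^n$ elements and let $Z=\F^K$. A \emph{table} is
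a string $x\in\{0,1\}^Z$. For $S\subseteq\F^\times$ and $z\in Z$, define
\begin{equation}
 \syn(S)=\Bigl(\sum_{\xi\in S}\xi^{2j-1}\Bigr)_{j=1}^K
 \qquad\text{and}\qquad
 \chi_S(z)=(-1)^{\Tr(z\cdot\syn(S))},
\end{equation}
where $\Tr$ is the field trace. Thus $\syn(S)$ is the syndrome of $S$ for a
binary BCH code. It is nonzero when $1\leq\abs{S}\leq2K$, so the signs
$\chi_\xi(z)=\chi_{\{\xi\}}(z)$ are $2K$-wise independent and unbiased for a
uniform $z$. A set of size at most $K$ can be recovered from its syndrome in
deterministic time polynomial in $n$ \cite{DORS08,Ber70}.

As $h$ divides $n$, the group $\F^\times$ has a subgroup of index
$2^h-1\geq2h$. Let $D$ be its order, and fix distinct cosets
$X_1,\ldots,X_h,Y_1,\ldots,Y_h$ of it. The coset of $\xi$ is determined by
$\xi^D$, so membership is easy to test. Define unit vectors
\begin{equation}
 \phi_{i,z}=D^{-1/2}\bigl(\chi_\xi(z)\bigr)_{\xi\in X_i}
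 \qquad\text{and}\qquad
 \psi_{i,z}=D^{-1/2}\bigl(\chi_\xi(z)\bigr)_{\xi\in Y_i}.
\end{equation}
Weil's bound \cite[Theorem 5.38]{LN97} states that
$\abs{\sum_{\xi\in\F}(-1)^{\Tr f(\xi)}}\leq(\deg f-1)2^{n/2}$ for a polynomial
$f$ of odd degree. Apply it to $f(\xi)=\sum_jz_j(c\,\xi^{2^h-1})^{2j-1}$,
where $c$ represents a coset and $z\neq0$. It shows that the sum of
$\chi_\xi(z)$ over the coset is at most $2K2^{n/2}$ in absolute value.
Therefore
\begin{equation}\label{eq:overlap}
 \abs{\ip{\phi_{i,z}}{\phi_{i,z'}}}\leq\theta
 \quad\text{and}\quad
 \abs{\ip{\psi_{i,z}}{\psi_{i,z'}}}\leq\theta
 \qquad\text{for all } z\neq z'.
\end{equation}

Alice's message is a state on subsets $S\subseteq X_1\cup\cdots\cup X_h$ of
size at most $hk$. Bob's is a state on subsets
$S'\subseteq Y_1\cup\cdots\cup Y_h$ of size at most $hk$. The referee acts as
follows.
\begin{enumerate}
\item It measures whether each message encodes such a subset, and replaces an
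 invalid message by the empty set.
\item It maps $\ket{S}\ket{S'}$ to $\ket{\syn(S\cup S')}$, using the decoder
 to erase $S$ and $S'$.
\item It applies the Fourier transform over $Z$, measures to obtain $z$, and
 outputs $x_z$.
\end{enumerate}
This takes time polynomial in $n$. We identify Alice's pure state
$\sum_Sc_S\ket{S}$ with the function $P=\sum_Sc_S\chi_S$, which satisfies
$\E_z\abs{P(z)}^2=1$, and we identify Bob's pure state with a function $Q$ in
the same way. The referee then queries $z$ with probability
\begin{equation}\label{eq:outcome}
 \abs{P(z)}^2\,\abs{Q(z)}^2/\abs{Z}.
\end{equation}
Call $x$ a \emph{1-table} if this game has value at least $2/3$, and a
\emph{0-table} if it has value at most $1/3$.

The two distributions on tables are built from the following objects.

\begin{definition}
A \emph{ladder} of height $i\in\{0,\ldots,h\}$ and type $b\in\{0,1\}$ is a
random function $\mu:Z\to[-4,4]$. For $i=0$ it is the constant $4(2b-1)$. For
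$i\geq1$ it is built from $\ell$ independent \emph{rungs}. Rung $a$ consists
of standard Gaussian vectors $u_a\in\mathbb{R}^{X_i}$ and
$v_a\in\mathbb{R}^{Y_i}$ and a ladder $\mu^{(a)}$ of height $i-1$, all
independent. The type of $\mu^{(a)}$, also called the type of the rung, is
$a\bmod2$ for $a<\ell$, and is $b$ for the \emph{top rung} $a=\ell$. Given
$z$, put
\begin{equation}
 r_a=\ramp\bigl(\abs{\ip{\phi_{i,z}}{u_a}}-\sqrt n-1\bigr)^2,\qquad
 r'_a=\ramp\bigl(\abs{\ip{\psi_{i,z}}{v_a}}-\sqrt n-1\bigr)^2,
\end{equation}
and let $\mu(z)=m_\ell$, where $m_0=0$ and
\begin{equation}\label{eq:ladder}
 m_a=(1-r_a)(1-r'_a)\,m_{a-1}+4r_a(1-r'_a)-4(1-r_a)r'_a
 +r_ar'_a\,\mu^{(a)}(z).
\end{equation}
\end{definition}

The Gaussian vectors at all heights are the \emph{secrets} of the ladder. The
inner product of a secret with the corresponding vector $\phi_{i,z}$ or
$\psi_{i,z}$ is its \emph{score} at $z$. Rung $a$ \emph{touches} $z$ if the
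score of $u_a$ or $v_a$ at $z$ has absolute value at least $\sqrt n$, which
happens with probability at most $2e^{-n/2}$. A position is \emph{touched} if
one of the $\ell$ rungs touches it; the rungs of the ladders $\mu^{(a)}$ are
not counted here. Inserting or deleting a rung changes $\mu$ only at positions
that the rung touches, and $\mu$ vanishes at untouched positions.

\begin{lemma}\label{lem:ladder}
A ladder of height $i\geq1$ has the following properties.
\begin{enumerate}
\item The value $\mu(z)$ is a $\sqrt\Gamma$-Lipschitz function, in the
 Euclidean norm, of the scores at $z$ of all the secrets.
\item If $\mu^{[a]}$ results from deleting rungs $a$ and $a+1$, then
 $\sum_{a=1}^{\ell-2}\abs{\mu(z)-\mu^{[a]}(z)}\leq16$ for every $z$.
\item Any $m\leq1/\theta$ given positions are all touched with probability at
 most $(4\ell e^{-n/4})^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
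Let $\eta_a=1-(1-r_a)(1-r'_a)$ and $\pi_a=\prod_{c>a}(1-\eta_c)$. Then
$\partial m_\ell/\partial m_a=\pi_a$, and the numbers
$\pi_a\eta_a=\pi_a-\pi_{a-1}$ have sum at most 1.

We have $\abs{\partial m_a/\partial r_a}\leq8$, and the derivative of $r_a$
with respect to its score has square at most $4r_a\leq4\eta_a$. The same holds
for $r'_a$. The scores of the vectors $u_a$ and $v_a$ therefore contribute at
most $512\sum_a\pi_a\eta_a\leq512$ to the squared gradient. The derivative
with respect to $\mu^{(a)}(z)$ lies between 0 and $\pi_a\eta_a$, so by
induction the squared gradient is at most $512i$. This proves the first claim.

Deleting rungs $a$ and $a+1$ changes $\mu(z)$ by
$\pi_{a+1}\abs{m_{a+1}-m_{a-1}}\leq8(\pi_{a+1}-\pi_{a-1})$. Summing over $a$
proves the second claim.

For the third, assign to each position one of the $2\ell$ vectors and a sign,
which can be done in $(4\ell)^m$ ways. If a vector receives $j$ positions,
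then the signed sum of its scores at these positions has variance at most
$j+j^2\theta\leq2j$, by \eqref{eq:overlap}. This sum reaches $j\sqrt n$ with
probability at most $e^{-jn/4}$, and different vectors are independent.
\end{proof}

Let $\gamma_z$, for $z\in Z$, be independent logistic random variables, so
that $\Pr(\gamma_z\leq s)=1/(1+e^{-s})$. We use three elementary facts about
them.
\begin{itemize}
\item We have $1/64<\Pr(\gamma_z\leq-4)=\Pr(\gamma_z\geq4)<1/50$.
\item The logarithm of the density is 1-Lipschitz.
\item For all $\kappa$ and $\sigma>0$, conditioned on the sign of
 $\gamma_z+\kappa$, the probability that $\abs{\gamma_z+\kappa}<\sigma$ is at
 most $\sigma$.
\end{itemize}
A \emph{random table of type $b$} is given by $x_z=1$ if and only if
$\gamma_z+\mu(z)>0$, where $\mu$ is an independent ladder of height $h$ and
type $b$. Its \emph{seed} consists of $\gamma$ and the secrets. The
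distribution of the seed does not depend on $b$, which enters only through the
ladder of height 0 that is reached by following top rungs.

\begin{lemma}\label{lem:promise}
A random table of type $b$ is a $b$-table, except with probability
$2^{-2^{\Omega(n)}}$.
\end{lemma}

\begin{proof}
We treat $b=1$; the other case follows by exchanging the players. Follow top
rungs downward, and let $u^{i}\in\mathbb{R}^{X_i}$ be the vector $u_\ell$ that
is met at height $i$. Put $s_i(z)=\ip{\phi_{i,z}}{u^i}$. If
$\abs{s_i(z)}\geq\sqrt n+2$ for every $i$, then \eqref{eq:ladder} gives
$\mu(z)=4$ by induction on the height, so $x_z=1$ unless $\gamma_z\leq-4$.
Alice plays the state $P$ proportional to $\prod_is_i^k$, which lies in the
span of the characters available to her.

Except with probability $2^{-\Omega(D)}$, at least half of the coordinates of
each $u^i$ have absolute value at least $1/2$. Expand $\E_zs_i^{2k}$ and keep
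the terms in which $k$ distinct coordinates occur twice each. The other terms
are nonnegative, so
\begin{equation}
 \E_zs_i^{2k}\geq\frac{(2k)!}{2^k}\binom{\lceil D/2\rceil}{k}(4D)^{-k}
 \geq\Bigl(\frac{k}{30}\Bigr)^k.
\end{equation}
Fix any state $Q$ for Bob. By \eqref{eq:outcome}, the probability that the
queried position has $\abs{s_i(z)}<\sqrt n+2$ is at most
\begin{equation}
 (\sqrt n+2)^{2k}\,
 \frac{\E_z\bigl(\abs{Q}^2\prod_{j\neq i}s_j^{2k}\bigr)}
      {\E_z\prod_js_j^{2k}}
 =\frac{(\sqrt n+2)^{2k}}{\E_zs_i^{2k}}\leq2^{-k}.
\end{equation}
The expectations factor because the cosets are disjoint and the signs are
$2K$-wise independent.

It remains to see that Bob cannot aim at the noise. Let $N\leq(hD)^{hk}$ be
the dimension of a message, and let $v(z)$ be the vector
$(\chi_{S'}(z))_{S'}$. The matrices $\abs{P(z)}^2v(z)v(z)^*/\abs{Z}$ sum to
the identity, and each has norm at most $N^2/\abs{Z}\leq2^{-K}$. By
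Theorem~\ref{thm:tropp}, their sum over the positions with $\gamma_z\leq-4$
has norm less than $1/8$, except with probability $N2^{-2^K/8}$. Alice then
loses with probability at most $h2^{-k}+1/8<1/3$ against every state.
\end{proof}

\section{Avoiding the top rung}

We now show that a fractional certificate can almost always be replaced by one
that avoids the top rung, apart from polynomially many positions. The result
will be applied after parts of the tables have been fixed, so we state it in a
form that is preserved by this operation.

A \emph{residual instance} consists of independent ladders of a common height
$i\geq1$ and of prescribed types, a set $I$ of at most $2^{\mathrm{poly}(n)}$
positions, and numbers $\delta_z\in[0,1]$ and $\kappa_z$ with
$\abs{\kappa_z}\leq4(1-\delta_z)$ for $z\in I$. Here a position is a pair
consisting of one of the ladders and an element of $Z$, and the notation of
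the previous section refers to that ladder. With independent logistic
variables $\gamma_z$, the instance generates
\begin{equation}\label{eq:residual}
 t_z=\gamma_z+\kappa_z+\delta_z\mu(z),\qquad x_z=1\iff t_z>0.
\end{equation}
Let $U\subseteq I$ be the set of positions at which $r_\ell>0$. Outside $U$,
the string $x$ does not depend on the ladders $\mu^{(\ell)}$ of the top rungs.

A \emph{term} is a triple $(c,y,q)$ with $c\leq1$, $y\in\{0,1\}^I$, and
$q\in[0,\infty)^I$ satisfying $q(I)\leq L$. For a finite nonempty family of
terms and a threshold $\tau>0$, define
\begin{equation}
\begin{aligned}
 \val(x)&=\max_{(c,y,q)}\bigl(c-q(\{x\neq y\})\bigr)_+,\\
 \val_\tau(x,U)&=\max_{(c,y,q)}
 \bigl(c-q(\{x\neq y\}\cup\{z\in U:q_z\leq\tau\})\bigr)_+.
\end{aligned}
\end{equation}
In the second quantity every light position of $U$ counts as a disagreement.
Our goal is to prove that the two quantities are close.

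Let $L$, $\rho$, and $1/\varepsilon$ be at least 1 and polynomially bounded.
Set
\begin{equation}\label{eq:parameters}
 \sigma=\frac{\varepsilon}{8L},\quad \Lambda=\frac{3L}{\sigma},\quad
 \alpha=\frac{\varepsilon}{20\Lambda},\quad
 \beta=\frac{2(\rho+3)}{\varepsilon},\quad
 \nu=\frac{1}{48\beta^2\Gamma\Lambda},\quad \tau=\frac{\alpha\nu}{4}.
\end{equation}
These numbers and their inverses are polynomially bounded. For
$t,f\in\mathbb{R}^I$, define
\begin{equation}
 \lambda(t,f)=\max_{(c,y,q)}\Bigl(c-\sum_zq_z
 \ramp\bigl(1-(2y_z-1)t_z/\sigma\bigr)-\sum_{z:\,q_z\leq\tau}q_zf_z\Bigr)_+
\end{equation}
and $\Phi(t,f)=\lambda(t,0)-\lambda(t,f)$. The ramp in this formula equals 1
when the sign of $t_z$ disagrees with $y_z$, and 0 when it agrees with margin
$\sigma$. The function $\Phi$ is $\Lambda$-Lipschitz in the maximum norm, it is
$\tau$-Lipschitz in each single coordinate $f_z$, and it lies in $[0,1]$ when
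$f\geq0$. We regard it as a random variable by taking $t$ from
\eqref{eq:residual} and
\begin{equation}
 f_z=\ramp\bigl(\abs{\ip{\phi_{i,z}}{u_\ell}}-\sqrt n\bigr).
\end{equation}
Note that $f_z=1$ on $U$, and that $f_z=0$ unless the top rung touches $z$.
Let $w$ be the standard Gaussian vector formed by all of the secrets.

The first lemma says that, on average, lower rungs can stand in for the top
one.

\begin{lemma}\label{lem:average}
For every fixed $\gamma$ it holds that $\E_w\Phi\leq\varepsilon/20$.
\end{lemma}

\begin{proof}
Let $t^-$ be obtained by deleting the top rung of every ladder. An optimal
term for $t^-$ can be chosen independently of the top rungs, and these rungs
affect $t$ and $f$ only at the positions they touch. Hence
\begin{equation}
 \E_w\lambda(t,f)\geq\E_w\lambda(t^-,0)-4Le^{-n/2}.
\end{equation}
Next let $t^{[a]}$ be obtained by deleting rungs $a$ and $a+1$ of every
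ladder. Using an optimal term for $t$ and Lemma~\ref{lem:ladder}(2), we get
\begin{equation}
 \frac{1}{\ell-2}\sum_{a=1}^{\ell-2}\lambda(t^{[a]},0)
 \geq\lambda(t,0)-\frac{16L}{\sigma(\ell-2)}.
\end{equation}
After this deletion, a ladder of type $b$ has $\ell-3$ rungs of types
$1,0,1,\ldots$, followed by one of type $b$. Insert a fresh rung of type
$1-b$, just before or just after the last one, so that all $\ell-1$ types
alternate. Doing this in every ladder produces a vector distributed as $t^-$.
The fresh rungs are independent of an optimal term for $t^{[a]}$, so
\begin{equation}
 \E_w\lambda(t^-,0)\geq\E_w\lambda(t^{[a]},0)-2Le^{-n/2}.
\end{equation}
Together, the three inequalities show that $\E_w\Phi$ is negligible.
\end{proof}

The second lemma turns this into an exponential tail bound. By
\eqref{eq:overlap}, the function $\Phi$ can be sensitive to the secrets only
if it is sensitive to some individual touched position. But what is seen at
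one position is far more likely to have been caused by the noise than by a
rung, and this remains true after conditioning on $\Phi$ being large.

\begin{lemma}\label{lem:tail}
It holds that $\Pr_{w,\gamma}(\Phi\geq3\varepsilon/4)\leq2^{-\rho-1}$.
\end{lemma}

\begin{proof}
Let $\Psi(t,f)$ be the average of $\Phi$ over the cube
$(t,f)+[0,\alpha]^{2\abs{I}}$. This function is continuously differentiable,
is within $\varepsilon/20$ of $\Phi$, and obeys the bounds stated above for
$\Phi$. Each of its partial derivatives is $1/\alpha$ times the difference
between the averages of $\Phi$ over two opposite faces of the cube. Put
$g_z=\abs{\partial\Psi/\partial t_z}$ and
$g'_z=\abs{\partial\Psi/\partial f_z}$. Then
$\sum_z(g_z+g'_z)\leq\Lambda$ and $g'_z\leq\tau\leq\nu$. Let $H$ be the number
of touched positions with $g_z>2\nu$.

We first bound the gradient with respect to $w$. For a secret $u$ and a
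position $z$ of its ladder, let $d_{z,u}$ be the derivative of $\Psi$ with
respect to the score of $u$ at $z$, and let $d_{z,u}=0$ for other positions.
By Lemma~\ref{lem:ladder}(1), the vector $d_z=(d_{z,u})_u$ has norm at most
$\sqrt\Gamma(g_z+g'_z)$, and it vanishes if $z$ is untouched. The gradient
with respect to $u$ is the combination, with coefficients $d_{z,u}$, of unit
vectors satisfying \eqref{eq:overlap}. Therefore, almost everywhere,
\begin{equation}\label{eq:gradient}
 \norm{\nabla_w\Psi}^2
 \leq\sum_z\norm{d_z}^2+\theta\Bigl(\sum_z\norm{d_z}\Bigr)^2
 \leq\Gamma\bigl(3\nu\Lambda+\Lambda^2H+\theta\Lambda^2\bigr).
\end{equation}

Write $M=\E e^{2\beta\Psi}\geq1$, with the expectation over both $w$ and
$\gamma$. We claim that $\E(e^{2\beta\Psi}H)/M$ is negligible. Fix a position
$z$, and let $s\in\mathbb{R}^{2\ell}$ list the scores at $z$ of the vectors
$u_a$ and $v_a$ of its ladder. Condition on the components of $w$ orthogonal
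to these $2\ell$ directions, and on all noise variables other than $\gamma_z$.
What remains random is the standard Gaussian vector $s$, which determines
whether $z$ is touched, and the variable $\gamma_z$.

Let $s$ and $s'$ have norm at most $2^{n/8}$. Replace $s$ by $s'$, while
adjusting $\gamma_z$ so that $t_z$ stays fixed. The coordinate $f_z$ changes
by at most 1. By \eqref{eq:overlap} and Lemma~\ref{lem:ladder}(1), every other
coordinate of $(t,f)$ changes by at most $2\sqrt\Gamma\,\theta\,2^{n/8}$,
which is negligible. Thus each value of $\Phi$ on the cube changes by at most
$2\tau$. It follows that $e^{2\beta\Psi}$ changes by a factor of at most $e$,
and that $g_z$ changes by at most $4\tau/\alpha=\nu$. The adjustment
translates $\gamma_z$ by at most 8, so it changes the density by a factor of
at most $e^8$. Consequently
\begin{equation}
 \E_{\gamma_z}\bigl(e^{2\beta\Psi}\mathbf{1}[g_z>2\nu]\bigm|s\bigr)
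 \leq e^9\,\E_{\gamma_z}\bigl(e^{2\beta\Psi}\mathbf{1}[g_z>\nu]\bigm|s'\bigr).
\end{equation}
Integrate the left side over those $s$ in the ball for which $z$ is touched,
and average the right side over $s'$ in the ball. The complement of the ball
has probability $2^{-2^{\Omega(n)}}$, so we obtain
\begin{equation}
 \E\bigl(e^{2\beta\Psi}\mathbf{1}[z\text{ touched},\,g_z>2\nu]\bigr)
 \leq4e^9\ell e^{-n/2}\,\E\bigl(e^{2\beta\Psi}\mathbf{1}[g_z>\nu]\bigr)
 +e^{2\beta}2^{-2^{\Omega(n)}}.
\end{equation}
At most $\Lambda/\nu$ positions have $g_z>\nu$, and
$\abs{I}\leq2^{\mathrm{poly}(n)}$. Summing over $z$ proves the claim.

By the claim, \eqref{eq:gradient}, and the choice of $\nu$,
\begin{equation}\label{eq:energy}
 2\beta^2\,\E\bigl(e^{2\beta\Psi}\norm{\nabla_w\Psi}^2\bigr)\leq M/4.
\end{equation}
Now let $G=(e^{\beta\Psi}-e^{\beta\varepsilon/4})_+$. For each fixed $\gamma$,
Lemma~\ref{lem:average} gives $\E_w\Psi\leq\varepsilon/10$, so $G$ vanishes
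with probability at least $1/2$ over $w$. The Cauchy--Schwarz inequality then
gives $(\E_wG)^2\leq\frac12\E_wG^2$, and the Poincar\'e inequality gives
$\E_wG^2\leq2\E_w\norm{\nabla_wG}^2$. Averaging over $\gamma$ and using
\eqref{eq:energy}, we find that $\E G^2\leq M/4$. Hence
\begin{equation}
 M\leq2\E G^2+2e^{\beta\varepsilon/2}\leq M/2+2e^{\beta\varepsilon/2},
\end{equation}
so $M\leq4e^{\beta\varepsilon/2}$. By Markov's inequality,
$\Pr(\Psi\geq\varepsilon/2)\leq4e^{-\beta\varepsilon/2}\leq2^{-\rho-1}$, which
implies the lemma.
\end{proof}

\begin{theorem}\label{thm:avoid}
Let $L$, $\rho$, and $1/\varepsilon$ be polynomially bounded. There is an
inverse polynomial $\tau$ such that, for every residual instance and every
fixed family of terms,
\begin{equation}
 \Pr\bigl(\val_\tau(x,U)<\val(x)-\varepsilon\bigr)\leq2^{-\rho}.
\end{equation}
\end{theorem}

\begin{proof}
Take $\tau$ from \eqref{eq:parameters}. We always have
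$\lambda(t,f)\leq\val_\tau(x,U)$. The event in the statement is determined by
$w$ and $x$. Condition on values of $w$ and $x$ for which it occurs, and let
$(c,y,q)$ attain $\val(x)$. Then
$\lambda(t,0)\geq\val(x)-q(\{z:\abs{t_z}<\sigma\})$. The subtracted quantity
has conditional expectation at most $L\sigma=\varepsilon/8$, so it is at most
$\varepsilon/4$ with probability at least $1/2$. In that case
$\Phi\geq3\varepsilon/4$, and the theorem follows from Lemma~\ref{lem:tail}.
\end{proof}

\section{Lower bound for circuits}

In this section we show that a circuit of constant depth cannot determine the
types of random tables. In the oracle, long tables will encode facts about
shorter ones, so we must allow the types to be chosen adaptively.

A \emph{batch} is a collection of at most $2^{n+1}$ random tables that have
the same parameters $h$ and $n$ and independent seeds. Consider a constant
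number $r$ of independent batches, with parameters
$n=n_1<\cdots<n_r\leq\mathrm{poly}(n)$, and let $x$ be the concatenation of
all of their tables. A \emph{type rule} specifies the types in each batch as
arbitrary measurable functions of the seeds in earlier batches.

\begin{theorem}\label{thm:circuit}
Let $C$ be a circuit on input $x$ of constant depth $d$ and polynomial
complexity. There are decision trees $T_g$, one for each gate $g$, and a bit
$b^*$, all determined by the seeds, with the following properties.
\begin{enumerate}
\item If every input bit that feeds into $g$, directly or indirectly, belongs
 to the first $j$ batches, then $T_g$ reads only those batches and is
 determined by their seeds.
\item For every type rule, with probability $1-o(1)$ the bits $T_g(x)$ form an
 evaluation of $C$ on $x$ whose output is $b^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
We reveal the seeds in steps. For each table, let $\mu_0$ be its ladder and
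let $\mu_{m+1}$ be the ladder in the top rung of $\mu_m$. Let $I_0$ be the set
of all positions of $x$, and let $I_{m+1}$ consist of the positions in $I_m$
at which $r_\ell>0$ in $\mu_m$. Let $\D_m$ consist of all secrets outside the
ladders $\mu_m$, together with the variables $\gamma_z$ for $z\notin I_m$.

The data $\D_m$ determine $I_m$ and determine $x$ outside $I_m$, regardless of
the types. By \eqref{eq:ladder}, they also determine numbers
$\delta_z\in[0,1]$ and $\abs{\kappa_z}\leq4(1-\delta_z)$ such that
$\mu_0(z)=\kappa_z+\delta_z\mu_m(z)$. Thus, given $\D_m$ and the seeds of the
earlier batches, the part of a batch that lies in $I_m$ is a residual
instance. We only use $m\leq2d$, which is less than every height $h$ when $n$
is large.

Choose a polynomial $\rho$ such that $C$ has at most $2^{\rho-n}$ gates. We
proceed by layers. The trees for layer $i$ will have polynomial depth, read
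only $I_{2i}$, and be determined by $\D_{2i}$. Let $g$ be in layer $i$ and put
$m=2i-2$. Substitute the trees of the lower layers into $g$, and fix the bits
outside $I_m$. The result is a gate $\hat g$ on $\{0,1\}^{I_m}$, of polynomial
cost $L$, that is determined by $\D_m$.

\medskip\noindent\emph{From the gate to a DNF.}
Let $U_j$ be the part of $I_{m+1}$ in batch $j$. For thresholds
$\tau_1,\ldots,\tau_r$ to be chosen and a 1-input $y$ of $\hat g$, call
$z\in U_j$ \emph{light} for $y$ if $q^y_z\leq\tau_j$, and \emph{heavy}
otherwise. Let $E_j(y)$ be the set of light positions in
$U_{j+1}\cup\cdots\cup U_r$, and define
\begin{equation}
 V_j=\max_y\bigl(1-q^y(\{x\neq y\}\cup E_j(y))\bigr)_+
 \qquad(0\leq j\leq r),
\end{equation}
where $x$ is restricted to $I_m$. We choose $\tau_r,\ldots,\tau_1$ in this
order, so that for each $j$ we have $V_{j-1}\geq V_j-1/(2r)$ except with
probability $2^{-\rho}$.

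To choose $\tau_j$, condition on $\D_m$, on the entire seeds of the batches
before $j$, and on the part of $\D_{m+1}$ that belongs to the batches after
$j$. Batch $j$ is still a residual instance. The only bits outside batch $j$
that are undetermined and that affect the contribution of $y$ to $V_j$ or
$V_{j-1}$ are those at its heavy positions in later batches. There are at most
$W_j=\sum_{j'>j}L/\tau_{j'}$ of them.

For each assignment $\pi$ to at most $W_j$ positions of
$U_{j+1}\cup\cdots\cup U_r$, form a family of terms on batch $j$ as follows.
It has one term for each $y$ whose heavy positions in later batches are
exactly the domain of $\pi$. This term consists of the restrictions of $y$ and
$q^y$ to batch $j$, and its constant $c$ is 1 minus the weight charged outside
batch $j$, computed with $\pi$ in place of $x$ on the domain of $\pi$. These
families are fixed by the conditioning, and there are at most
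$(2\abs{I_0}+1)^{W_j}=2^{\mathrm{poly}(n)}$ of them. By
Theorem~\ref{thm:avoid} and a union bound, there is an inverse polynomial
$\tau_j$ such that $\val_{\tau_j}\geq\val-1/(2r)$ holds for all nonempty
families, except with probability $2^{-\rho}$.

Now take $y$ attaining $V_j$, and let $\pi$ record the actual bits of $x$ at
its heavy positions in later batches. For this family, $\val\geq V_j$ and
$\val_{\tau_j}\leq V_{j-1}$, which gives the required inequality. Since $r$ is
constant, $W=\sum_jL/\tau_j$ is polynomial.

Let $F_g$ be the DNF on $I_{m+1}$ whose conjunctions are all assignments $\pi$
to at most $W$ positions with the following property: no 0-input of $\hat g$
agrees both with $\pi$ and with $x$ outside $I_{m+1}$. This DNF is determined
by $\D_{m+1}$, and $F_g(x)=0$ whenever $x$ is a 0-input. If $x$ is a 1-input,
then $V_r=1$, so outside an event of probability $r2^{-\rho}$ we have
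$V_0\geq1/2$. Let $y$ attain $V_0$, and let $\pi$ be the restriction of $x$ to
all positions that are heavy for $y$. Any $x'$ that agrees with $\pi$, and
with $x$ outside $I_{m+1}$, satisfies $q^y(\{x'\neq y\})\leq1/2$, so it is not
a 0-input. Hence $F_g(x)=1$.

\medskip\noindent\emph{From the DNF to a tree.}
Condition on $\D_{m+1}$, with its numbers $\kappa_z$. Let $S\subseteq I_{m+1}$
be the set of positions touched in the ladders $\mu_{m+1}$, and let
$x^\circ_z$ indicate whether $\gamma_z+\kappa_z>0$. Then $x^\circ$ is
independent of $S$ and agrees with $x$ outside $S$, whatever the types are. By
Lemma~\ref{lem:ladder}(3), the hypotheses of Lemma~\ref{lem:switch} hold with
$\Delta=\rho$ and a negligible $p$. Since $I_{m+2}\subseteq S$, the function
obtained from $F_g$ by fixing $x$ outside $I_{m+2}$ has a decision tree of
depth $\rho$, except with probability $2^{-\rho}$. Let $T_g$ be the
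lexicographically first such tree that reads only variables on which the
function depends, or the constant 0 if there is none. This tree is determined
by $\D_{2i}$. If $g$ is fed only by the first $j$ batches, then the function
involves only those batches and their seeds, which gives the first property.

\medskip\noindent\emph{The output.}
By a union bound over the gates, the bits $T_g(x)$ form an evaluation except
with probability $(r+1)2^{-n}$. Substituting the trees into the output tree
gives a tree of polynomial depth on $I_{2d}$, determined by $\D_{2d}$. Define
$x^\circ$ and $S$ as above, now from $\D_{2d}$ and the ladders $\mu_{2d}$, and
let $b^*$ be the value of this tree on $x^\circ$. The path taken on $x^\circ$
is independent of $S$, so it meets $S$ with negligible probability. When it
does not, the output on $x$ is also $b^*$.
\end{proof}

\section{Construction of the oracle}

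\begin{theorem}\label{thm:main}
There is a classical oracle relative to which
\[
 \class{P}=\class{QMA}=\class{QMA}(2)=\class{QIP}
 \qquad\text{and}\qquad \QRG=\class{PSPACE},
\]
and some unary language in $\QRG$ is not in $\class{P}$.
\end{theorem}

\begin{proof}
The oracle $O$ has two disjoint parts. The first has one string for each proof
system, called its \emph{code}. If the proof system has a description of
length $m\geq2$, which bounds the number and the lengths of its queries, then
its code is this description padded to a polynomial length of at least $m^2$.

The second part holds tables. Let $h$ range over the sufficiently large powers
of 2, and write $n_h=h2^h$. For each $h$ there is a batch of tables, one for
each binary \emph{name} of length at most $n_h$. Their positions are addressed
by strings whose length is polynomial in $n_h$ and greater than $n_h$.

Let $A^O$ be the standard complete language for $\class{PSPACE}^O$, consisting
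of the triples $\langle M,y,1^s\rangle$ such that $M^O$ accepts $y$ in space
$s$. We maintain two conditions.
\begin{enumerate}
\item[(a)] The code of a proof system is in $O$ if its value relative to $O$
 is at least $2/3$, and is not in $O$ if its value is at most $1/3$.
\item[(b)] Every table is a 0-table or a 1-table. A table with a nonempty name
 is a 1-table if and only if its name is in $A^O$.
\end{enumerate}
Condition (a) gives the first chain of equalities. Condition (b) gives
$\class{PSPACE}^O\subseteq\QRG^O$, because $n_{2h}\leq n_h^2$, and hence gives
equality of these classes. It also places in $\QRG^O$ the unary language $B$
of those $1^{n_h}$ for which the table with the empty name in batch $h$ is a
1-table. It remains to arrange that $B\notin\class{P}^O$.

Let the \emph{rank} of a code be its length, and let the rank of batch $h$ be
$n_h+1/2$. The condition on any code or batch refers only to items of smaller
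rank. An assignment that satisfies the conditions up to some rank can
therefore be extended to any larger rank, for instance by using constant
tables.

We diagonalize against deterministic polynomial-time oracle machines in turn.
Suppose that the next machine runs in time $n^c$, with $c\geq2$. Choose $h$ so
large that $n=n_h$ exceeds all ranks assigned so far, and extend the
assignment through rank $n$. On input $1^n$ the machine reads only items of
rank at most $n^c$.

There are $O(\log c)$ batches with ranks in $(n,n^c]$, since
$n_{2h}\geq n_h^{3/2}$. We take their tables as the input of a circuit. By
Lemma~\ref{lem:bbbv}, the codes with ranks in $(n,n^c]$ are gates of
polynomial cost. A code of length at most $n^{2^j}$ refers only to strings of
length at most $n^{2^{j-1}}$, so these gates form $\lceil\log_2c\rceil$
layers. The machine itself supplies the output tree. Let $T_g$ and $b^*$ be
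given by Theorem~\ref{thm:circuit}.

For each $b\in\{0,1\}$, define a type rule as follows. Tables with the empty
name have type $b$. Every other table has the type required by (b), where the
oracle bit of each new code $g$ is taken to be $T_g(x)$. This is a type rule:
a name in batch $h'$ refers only to strings of length at most $n_{h'}$, and by
the first property in Theorem~\ref{thm:circuit} the oracle on these strings is
determined by the seeds of the earlier batches.

By Theorem~\ref{thm:circuit} and Lemma~\ref{lem:promise}, with probability
$1-o(1)$ the following statements hold for both rules. Every table of type
$b'$ is a $b'$-table, the bits $T_g(x)$ form an evaluation, and the machine
outputs $b^*$. Fix such seeds and use the rule with $b=1-b^*$. Then (a) and
(b) hold through rank $n^c$, and the machine decides membership of $1^n$ in
$B$ incorrectly. Later extensions do not affect its computation.
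\end{proof}

\begin{cor}
Relative to the same oracle,
$\class{CQRG}(1)=\class{MQRG}(1)=\class{P}\neq\QRG$.
\end{cor}

\begin{proof}
The proof that $\class{MQRG}(1)\subseteq\class{QMA}\cdot\class{PP}$ in
\cite[Theorem 17]{GW20} relativizes. It requires only one thing of its
$\class{PP}$ language: given a list of classical messages, one of which is
selected at random, the language must distinguish the case in which Bob has a
state that wins with probability at least $2/3$ from the case in which no
state wins with probability more than $1/3$. This is a $\class{QMA}^O$ promise
problem, so a language in $\class{P}^O$ can be used instead. Thus
$\class{CQRG}(1)^O\subseteq\class{MQRG}(1)^O\subseteq\class{QMA}^O
=\class{P}^O$.
\end{proof}

\section{Conclusion}

Relative to a classical oracle, one quantum message from each of two competing
players can give the full power of $\class{PSPACE}\neq\class{P}$, even though
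interaction with a single prover gives nothing beyond $\class{P}$. A quantum
version of Cai's theorem, or a reduction from general one-turn games to games
with a measured message, would therefore need a nonrelativizing proof.

Whether $\QRG$ lies in the counting hierarchy remains open. Our lower bound
does not apply to counting gates, which lack small fractional certificates.
Indeed, a classical oracle placing $\QRG$ outside the counting hierarchy would
also separate that hierarchy from $\class{PSPACE}$, and to our knowledge no
such oracle has been found.

\appendix

\section{Proof of the switching lemma}

We follow Kelley's adaptation \cite{Kel21} of Razborov's encoding argument.

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
The canonical tree for the restricted DNF repeatedly selects the first
conjunction that is not yet falsified and queries all of its unset variables.
It stops when a conjunction is satisfied or none remains. Suppose its depth
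exceeds $\Delta$. Then some path begins by selecting conjunctions
$C_1,\ldots,C_s$ and querying disjoint nonempty sets
$Y_1,\ldots,Y_s\subseteq S$ of total size $m$, where
$\Delta\leq m<\Delta+W$. Choose the first such path. It depends only on $S$
and on $x^\circ$ outside $S$. With conditional probability at least $64^{-m}$,
the string $x^\circ$ satisfies the literals of $C_j$ on $Y_j$ for every $j$.

When this happens, $Y_1\cup\cdots\cup Y_s$ can be recovered from $x^\circ$ and
a short advice string, without knowledge of $S$. For each queried variable,
the advice gives its index within its conjunction, its value on the path, and
whether it is the last one in its set $Y_j$. The decoder finds $C_1$ as the
first conjunction satisfied by $x^\circ$, reads off $Y_1$, and overwrites
these variables with their values on the path. The first satisfied conjunction
is now $C_2$, and the decoder continues in the same way.

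There are at most $(4W)^m$ advice strings. For each of them the decoded set
depends only on $x^\circ$, so it is an $m$-element subset of $S$ with
probability at most $p^m$. The depth therefore exceeds $\Delta$ with
probability at most $\sum_{m\geq\Delta}(256Wp)^m\leq2^{-\Delta}$.
\end{proof}

\end{document}
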